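\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\NN}{{\cal N}}
\newcommand{\TT}{{\cal T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}

\begin{document}

\begin{center}
{\Large\bf Pinwheel-like tilings with $n$-fold symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
The exact symmetries of substitution tilings with dense tile orientations are
investigated. For every $n$, a primitive substitution of marked convex polygons
is constructed that has finite local complexity, dense orientations and a tiling
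with $n$-fold rotation symmetry. Examples were known only for a few small $n$.
The construction uses Pisot numbers to build a substitution around an arbitrary
patch with algebraic coordinates.

The method applies to every finite orthogonal group in every dimension
$d\geq2$. It also determines which collections of point symmetries can occur
together in the hull of a single substitution.
\end{abstract}

\section{Introduction}

A substitution tiling can be symmetric in two rather different ways. It may be
mapped onto itself by a rotation, as happens for certain Penrose tilings and for
many other models of quasicrystals \cite{BG}. Or its tiles may point in a dense
set of directions, so that the structure is isotropic on average, as a powder
is. The prototype of the second kind is the pinwheel tiling \cite{Radin}, which
has relatives in the plane \cite{Sadun,Fret} and in space \cite{CR}. The two
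kinds of symmetry meet in the topology of tiling spaces: the few pinwheel tilings
that are invariant under a half turn form exceptional fibres of the hull and
leave a trace in its cohomology \cite{BDHS}. One would therefore like to know
which exact symmetries are compatible with dense orientations.

With finitely many orientations, rotations of every order occur \cite{ND,KR}.
With dense orientations, much less is known. Frettl\"oh, Say-awen and de las
Pe\~nas \cite{FSP} gave primitive substitutions with dense orientations and
$n$-fold symmetric tilings for $n=2,3,4,5,6,8$, and left general $n$ open.
Further small cases, among them $n=7$, were added by Say-awen \cite{Say} and
Pautze \cite{Pautze}. These examples rest on dissections designed for the
individual value of $n$. To our knowledge, no construction has been available for
infinitely many $n$.

We settle the problem for all $n$ (Theorem~\ref{plane}), and more generally for
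all finite subgroups of $O(d)$ with $d\geq2$ (Theorem~\ref{exist}). The tiles are
convex, and the tilings have finite local complexity. Any finite number of
groups can be realized in the same hull, and all symmetries other than the
prescribed ones can be excluded. This leads to a complete description of the
possible collections of point symmetries (Theorem~\ref{class}). As usual, tiles
carry marks. Dense orientations and invariance under the prescribed groups
persist when the marks are erased, whereas the exclusion of further symmetries
is a statement about marked tilings.

Several ingredients are taken from earlier work. Recutting inflated tiles along
a grid of algebraic integers, and securing primitivity by placing one fixed patch
inside every inflated tile, goes back to Thurston and Kenyon
\cite{Thurston,Kenyon}. Our grid is a product of the Pisot sets of Meyer
\cite{Meyer}. The use of contracting conjugates to control the shifts along
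supertile boundaries is familiar from Frank and Robinson \cite{FR}, and marks that
are handed down along the faces of supertiles appear in Goodman-Strauss
\cite{GS}. What makes the present problem tractable is that all rotated tiles can
be confined to the fixed patch. They then never touch the boundary of their
parent, and do no harm to local finiteness.

Section~\ref{warm} fixes the terminology and shows this mechanism for fourfold
symmetry, where ordinary integers suffice. Section~\ref{insert} contains the
general construction, and Section~\ref{sym} applies it to orientations and
symmetries. The plane is treated in Section~\ref{ex}, with examples.
Section~\ref{beyond} shows how unwanted symmetries are removed. Some closing
remarks follow, and an appendix proves the four standard facts that are used on
the way.

\section{Fourfold symmetry: a warm-up}\label{warm}

\subsubsection*{Tiles and substitutions}

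Let $A$ be a finite set of labels, and let a $d$-dimensional convex polytope
$P_a\subset\RR^d$ be given for each $a\in A$. A {\em tile} is a pair $(g,a)$,
where $g$ is an isometry. Its {\em support} is $gP_a$, its {\em frame} is $g$,
and its {\em orientation} is the linear part of $g$. Isometries act on tiles by
composition with the frame. Thus only the identity maps a tile to itself; one may
think of an asymmetric mark drawn on it. A {\em patch} is a finite set of tiles
whose supports have disjoint interiors, and a {\em tiling} is a set of this kind,
now infinite, that covers $\RR^d$.

A {\em substitution} $\sigma$ with inflation factor $\lambda>1$ assigns to each
$a$ a patch $\sigma(a)$ with support $\lambda P_a$, whose tiles are the
{\em children} of $a$. It is extended to all tiles by
\be\label{equiv}
 \sigma(g,a)=g^{[\lambda]}\sigma(a),\qquad g^{[\lambda]}(x)=\lambda\,g(x/\lambda).
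\ee
The patch $\sigma^m(a)$ is divided into {\em supertiles of level $j$}, one for
each tile of $\sigma^{m-j}(a)$, with the tiles themselves at level $0$. A patch is
{\em legal} if it is an isometric image of a subset of some $\sigma^m(a)$. The
{\em hull} consists of the tilings all of whose finite subsets are legal.

We are interested in three properties. The substitution is {\em primitive} if, for
some $m$, every $\sigma^m(a)$ contains every label. It has {\em finite local
complexity} (FLC) if the relative position $g^{-1}g'$ takes only finitely many
values for legal pairs of touching tiles $(g,a)$, $(g',a')$. The same is then true
for pairs of tiles within any given distance in a tiling of the hull, because
they are joined by a chain of touching tiles of bounded length. Finally,
$\sigma$ has {\em dense orientations} if, in each tiling of the hull, the
orientations of the tiles with any given label are dense in $O(d)$.

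\subsubsection*{A square inside a square}

Take the unit square $S$, the triangle $T$ with vertices $0$, $4$ and $3i$, and
$\lambda=9$. Fill $9T$ with nine translates of $T$ along the hypotenuse and with
translates of $S$ elsewhere. In $9S$, lay a ring of $32$ translates of $S$ along
the boundary. The remaining square of side $7$ splits into four copies of $T$
and a tilted square of side $5$. Fill the latter with $25$ copies of $S$, turned by
\be
 \gamma=\frac{3+4i}{5}=\frac{2+i}{2-i}\,.
\ee
Choose four of these with a common vertex, and adjust their frames by quarter
turns so that the rotation through $\pi/2$ about this vertex permutes them.

The substitution is primitive. Its supertiles contain squares turned by arbitrarily
high powers of $\gamma$, which is not a root of unity since $2+i$ and $2-i$ are
non-associated Gaussian primes. Repeated substitution of the four chosen squares
gives arbitrarily large legal patches with fourfold symmetry. Moreover, a child
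that touches the boundary of its parent is always placed by an integer
translation. When two tiles touch, their relative position therefore involves
only the rotation between two children of their last common ancestor. Its
translation part is bounded and has bounded denominator, which gives FLC.

Nothing here depends much on what was put in the middle of $9S$. The real
difficulty with other symmetries lies in the grid: an edge of irrational slope
cuts the squares of $\ZZ^2$ in infinitely many different ways. So we need another
grid.

\section{More generality: a substitution around a given patch}\label{insert}

\subsubsection*{Number fields and grids}

Let $F\subset\RR$ be a number field with ring of integers $\OO$. Fix a basis of
Euclidean $d$-space whose inner products lie in $F$. It need not be orthonormal.
Coordinates, cubes and boxes will refer to this basis, and $V=F^d$ is its span over
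$F$. A polytope is called {\em $F$-rational} if its vertices lie in $V$, and an
isometry if it maps $V$ onto itself.

For $x\in F$, let $|x|^*$ be the largest modulus of an image of $x$ under the
embeddings $F\to\CC$ other than the given one (with $|x|^*=0$ if $F=\QQ$). This
function is subadditive and submultiplicative. For $x\in V$, we write $\|x\|^*$ for
its maximum over the coordinates. We need two facts, whose proofs are recalled in
the appendix.

\begin{fact}\label{lattice}
{\rm(a)} For each integer $D\geq1$ and each $r>0$, only finitely many
$x\in D^{-1}\OO$ satisfy $|x|\leq r$ and $|x|^*\leq r$.\\
{\rm(b)} There is a constant $C_0$ such that every real number lies within $C_0$ of
some $b\in\OO$ with $|b|^*\leq C_0$.
\end{fact}

\begin{fact}\label{pisot}
There is a $\theta\in\OO$ with $\theta>1$ and $|\theta|^*<1$.
\end{fact}

Such a $\theta$ is a Pisot number that generates $F$. We fix one.

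Now let $Q_0$ be any patch with $F$-rational prototiles and frames. Choose an
integer $L$ such that its support lies in the cube $K=[-L,L]^d$. The facet
hyperplanes of its tiles cut $K$ into $F$-rational convex cells. Each cell that is
not contained in a tile of $Q_0$ is made into a tile, with a new label and the
identity as frame. This completes $Q_0$ to a patch $Q$ with support $K$. Let $A_0$
be the set of labels that occur in $Q$.

Put $C=\max(C_0,L)$ and
\be
 B=\{b\in\OO \;\mid\; |b|^*\leq C\}.
\ee
By Fact~\ref{lattice}, $B$ is a discrete subset of $\RR$, unbounded in both
directions, with gaps of length at most $2C$. By a {\em box} we mean a product of
$d$ closed intervals, each lying between consecutive points of $B$. The boxes
tile space, and $K$ is a union of boxes because $\pm L\in B$.

\subsubsection*{A finite stock of polytopes}

Choose a finite set $\NN$ of non-zero linear forms $\nu(x)=\sum_j\nu_jx_j$ with
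coefficients in $\OO$. It is to contain the coordinate forms, and to be such that
every facet of every $P_a$ with $a\in A_0$ lies in a hyperplane $\nu(x)=b$ with
$\nu\in\NN$ and $b\in\OO$. Clearing denominators shows that this is possible.

For $R>0$, let $\PP$ be the set of all $d$-dimensional convex polytopes in
$[-R,R]^d$ each of whose facets lies in a hyperplane
\be\label{facet}
 \nu(x)=b,\qquad \nu\in\NN,\quad b\in\OO,\quad |b|^*\leq R .
\ee
We fix $R$ so large that $P_a\in\PP$ for all $a\in A_0$ and that
\be\label{R}
 R\geq 2C,\qquad R\geq 4C\,\max_{\nu\in\NN}\sum_j|\nu_j|^* .
\ee
If the hyperplane (\ref{facet}) meets $[-R,R]^d$, then $|b|$ is bounded. By
Fact~\ref{lattice}(a), only finitely many hyperplanes come into question, so $\PP$
is finite. Note that no inflation factor has been chosen yet.

\subsubsection*{The substitution rule}

Let $\lambda$ be a power of $\theta$ that is large enough for the following two
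conditions: $|\lambda|^*\leq\frac12$, and the interior of each $\lambda P$ with
$P\in\PP$ contains a translate of $[-L-C,L+C]^d$. By Fact~\ref{lattice}(b), we can
then choose for each $P\in\PP$ a vector $c_P\in B^d$ such that $c_P+K$ lies in the
interior of $\lambda P$.

As labels we take the disjoint union of $A_0$ and $\PP$, where a label from $\PP$
has itself as prototile. For a label $a$ with $P_a=P$, the patch $\sigma(a)$
consists of the translate $c_P+Q$ and of the following {\em ordinary} children. Let
$X$ be a box not contained in $K$ for which
\be
 Y=\lambda P\cap(c_P+X)
\ee
has interior points, and let $v$ be the corner of $c_P+X$ with the smallest
coordinates. Then $Y$ is the support of a child, whose frame is the translation by
$v$ and whose label is the polytope $Y-v$.

We have to check that $Y-v\in\PP$. First of all,
\be\label{v}
 v\in\OO^d,\qquad \|v\|^*\leq 2C ,
\ee
and $Y-v\subset[0,2C]^d$. A facet of $Y-v$ that comes from the box lies in a
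hyperplane $x_j=0$ or $x_j=b'-b$ with $b,b'\in B$, and $|b'-b|^*\leq2C\leq R$. Any
other facet comes from a facet (\ref{facet}) of $P$, and lies in the hyperplane
$\nu(x)=\lambda b-\nu(v)$. Here, by (\ref{R}) and (\ref{v}),
\be
 |\lambda b-\nu(v)|^*\;\leq\;\frac R2+2C\sum_j|\nu_j|^*\;\leq\;R .
\ee
So $\sigma$ is well defined.

We now discard all labels that occur in no $\sigma^m(a_0)$ with $a_0\in A_0$ and
$m\geq0$. The remaining set of labels is closed under $\sigma$. Every $\sigma^j(a)$
with $j\geq1$ contains all labels of $A_0$. A label that occurs in
$\sigma^m(a_0)$ thus occurs in $\sigma^{m+j}(a)$ for all $a$ and all $j\geq1$. Hence
$\sigma$ is primitive.

\subsubsection*{Tiles on the boundary}

Suppose that a tile of $\sigma^j(a)$ contains a boundary point of $\lambda^jP_a$.
This point lies on the boundary of all ancestors of the tile. Since the copies of
$Q$ stay away from the boundaries of their parents, the tile is reached from $a$
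through ordinary children only. By (\ref{equiv}), its frame is the translation by a
vector $u=\sum_{l<j}\lambda^lv_l$ with all $v_l$ as in (\ref{v}). Summing a
geometric series, we obtain:

\begin{prop}\label{bdry}
The frame of a tile of $\sigma^j(a)$ that meets the boundary of $\lambda^jP_a$ is a
translation by a vector $u\in\OO^d$ with $\|u\|^*\leq4C$.
\end{prop}

Consider two distinct touching tiles in some $\sigma^m(a)$, and let the smallest
supertile that contains both have level $j+1$. Up to an isometry, it is
$\sigma^{j+1}(a')$, and the two tiles descend from distinct children of $a'$, with
frames $h$ and $h'$, say. A common point of the tiles lies on the boundary of both
corresponding supertiles of level $j$. So the frames of the tiles are
$x\mapsto h^{[\lambda^j]}(x+u)$ and $x\mapsto h'^{[\lambda^j]}(x+u')$, with $u,u'$ as
in Proposition~\ref{bdry}. If we write $h^{-1}h'(x)=Ux+z$, their relative
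position is
\be\label{relpos}
 x\;\longmapsto\;Ux+(Uu'+\lambda^jz-u).
\ee
The pair $(U,z)$ belongs to a finite set, and its entries lie in $F$. Let $D$ be a
common denominator of all these entries. The translation part of (\ref{relpos})
then lies in $D^{-1}\OO^d$. Its size $\|\cdot\|^*$ is bounded independently of $j$,
since $|\lambda|^*<1$. Its Euclidean length is bounded because the tiles touch. By
Fact~\ref{lattice}(a), it has only finitely many values, and $\sigma$ has FLC.
Altogether, this proves

\begin{theorem}\label{ins}
Let $Q_0$ be a patch with $F$-rational convex prototiles and $F$-rational frames, and
let $\theta$ be a Pisot number that generates $F$. Every sufficiently high power of
$\theta$ is the inflation factor of a primitive FLC substitution $\sigma$, with
$F$-rational convex prototiles and $F$-rational frames, such that each $\sigma(a)$
contains a translate of $Q_0$.
\end{theorem}

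\section{Dense orientations and point symmetry}\label{sym}

Let $d\geq2$, and let $G_1,\ldots,G_k$ be finite subgroups of $O(d)$. Since a hull
is closed under isometries, we are free to replace each of them by a conjugate.
Two more facts from the appendix bring us into the setting of
Section~\ref{insert}.

\begin{fact}\label{alg}
Every finite subgroup of $O(d)$ is conjugate in $O(d)$ to a group of matrices with
real algebraic entries.
\end{fact}

\begin{fact}\label{dense}
For any $F$ and $V$ as in Section~\ref{insert}, there are $F$-rational maps
$U_1,\ldots,U_d\in O(d)$ that generate a dense subgroup of $O(d)$.
\end{fact}

By Fact~\ref{alg}, we may choose $F$ and $V$ such that all $G_i$ consist of
$F$-rational maps. We also put $U_0=1$.

\subsubsection*{The choice of the patch}

For $G=G_i$, let $\Pi$ be the convex hull of the $G$-orbits of the basis vectors and
their negatives. This is a $G$-invariant, centrally symmetric, $F$-rational polytope.
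Take its barycentric subdivision, where the centre of a face is the average of its
vertices. Each simplex is spanned by the centres of a complete flag of faces, and
has the origin as a vertex.

If $g\in G$ and $s$ is one of these simplices, then $g$ maps the centre of the
$l$-dimensional face in the flag of $s$ to that of the $l$-dimensional face in the
flag of $gs$. So $g$ fixes all common vertices of $s$ and $gs$. These span
$s\cap gs$, whence
\be\label{fix}
 gx=x\qquad\mbox{for all } x\in s\cap gs .
\ee
In particular, $G$ permutes the simplices freely. Choose one simplex $s$ from each
orbit as a prototile, with a label of its own, and form all tiles $(g,s)$ with
$g\in G$. They make up a $G_i$-invariant patch $S_i$, which we call a
{\em rosette}.

Let $Q_0$ consist of translates of $S_1,\ldots,S_k$ and of $d+1$ further tiles with
orientations $U_0,\ldots,U_d$, all having the unit cube as prototile. The
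translations are taken in $V$ and such that these $k+d+1$ pieces are pairwise
disjoint. Let $\sigma$ be the substitution of Theorem~\ref{ins}.

\subsubsection*{Orientations}

Let $W_m$ be the set of products of $m$ factors from $U_0,\ldots,U_d$. These sets
increase with $m$. The closure of their union is a closed subsemigroup of a compact
group, hence a group, and so it is $O(d)$. Given $\varepsilon>0$, the set $W_m$ is
therefore $\varepsilon$-dense in a bi-invariant metric once $m$ is large.

Every $\sigma(a)$ contains tiles with orientations $U_0,\ldots,U_d$. By induction,
every $\sigma^m(a)$ contains tiles with all orientations in $W_m$. For a given label
$b$, there are $p\geq1$ and $U_b\in O(d)$ such that every $\sigma^p(a)$ contains a
tile with label $b$ and orientation $U_b$; this holds because $b$ occurs in some
$\sigma^{p-1}(Q)$. Thus $\sigma^{m+p}(a)$ contains tiles with label $b$ and all
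orientations in $W_mU_b$.

A tiling of the hull contains supertiles of every level. Indeed, the tiles that meet
a sufficiently large ball form a legal patch, and this includes the whole supertile
of the given level through the centre. It follows that $\sigma$ has dense
orientations.

As a consequence, no tiling of the hull has a period $v\neq0$. For the position of
a tile's translate by $v$, relative to the tile, is the translation by $U^{-1}v$,
where $U$ is the orientation. This would take infinitely many values, contrary to
FLC.

\subsubsection*{Symmetric tilings}

The patches $\sigma^m(S_i)$ are legal and, by (\ref{equiv}), $G_i$-invariant. Let
$S_i^{(m)}$ be the set of their tiles that contain the origin. The origin lies on
the boundary of every simplex of $S_i$. By Proposition~\ref{bdry}, each tile of
$S_i^{(m)}$ thus has a frame $x\mapsto g(x+u)$ with $g\in G_i$, $u\in\OO^d$ and
$\|u\|^*\leq4C$. Moreover, $-u$ lies in its prototile. So there are only finitely
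many possibilities for $S_i^{(m)}$, and $S_i^{(m+p)}=S_i^{(m)}$ for some $m$ and some
$p\geq1$.

Now $S_i^{(m+p)}\subset\sigma^p(S_i^{(m)})$, and the origin is interior to the support
of $S_i^{(m)}$. Hence the increasing union
\be\label{T}
 \TT_i=\bigcup_{l\geq0}\sigma^{lp}\bigl(S_i^{(m)}\bigr)
\ee
is a tiling. It belongs to the hull, it is $G_i$-invariant, and it is fixed by
$\sigma^p$. We have arrived at

\begin{theorem}\label{exist}
Let $d\geq2$, and let $G_1,\ldots,G_k$ be finite subgroups of $O(d)$. There is a
primitive substitution of convex polytopes, with FLC and dense orientations, whose
hull contains a $G_i$-invariant tiling for each $i$. No tiling of the hull has a
non-zero period.

If all $G_i$ preserve $V=F^d$ and $\theta$ is a Pisot number that generates $F$, the
inflation factor can be any sufficiently high power of $\theta$, and the invariant
tilings can be chosen to have vertices in $V$ and to be fixed by a power of the
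substitution.
\end{theorem}

\section{Examples: $n=5$, $7$, $8$, $9$ and $12$}\label{ex}

In the plane, there is a natural choice of $V$. Let $n\geq3$ and
$\xi=e^{2\pi i/n}$, and take the basis $1,\xi$. Its inner products lie in
$F=\QQ(\cos(2\pi/n))$, and it spans $V=\QQ(\xi)$ over $F$. Multiplication by $\xi$ and
complex conjugation preserve $V$. Theorem~\ref{exist} thus answers the question
left open in \cite{FSP}:

\begin{theorem}\label{plane}
For every $n\geq3$, there is a primitive substitution of convex polygons, with FLC
and dense orientations, that has a non-periodic tiling invariant under the rotation
through $2\pi/n$. The tiling can be taken to have the full dihedral symmetry of
order $2n$, and its vertices lie in $\QQ(e^{2\pi i/n})$. The inflation factor can be
any sufficiently high power of any Pisot number that generates
$\QQ(\cos(2\pi/n))$.
\end{theorem}

The case $n=2$ is contained in $n=4$.

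The $F$-rational rotations are here the numbers of modulus $1$ in $\QQ(\xi)$, that is,
the coincidence rotations of the module $\ZZ[\xi]$. When the class number is $1$,
Pleasants, Baake and Roth \cite{PBR} have shown that their group is the product of
the roots of unity and a free Abelian group. The latter has one generator
$\omega/\overline\omega$ for each pair of non-associated complex conjugate primes.
Any such generator can serve as $U_1$ in Fact~\ref{dense}, with complex conjugation
as $U_2$. The following table gives admissible data with $\omega=2-\xi$.
\[
\begin{array}{|r|c|c|c|}
\hline
n & F & \theta & \mbox{norm of }\omega\\
\hline
5 & \QQ(\sqrt5) & (1+\sqrt5)/2 & 31\\
7 & \QQ(\cos(2\pi/7)) & 1+2\cos(2\pi/7) & 127\\
8 & \QQ(\sqrt2) & 1+\sqrt2 & 17\\
9 & \QQ(\cos(2\pi/9)) & 1+2\cos(\pi/9) & 73\\
12 & \QQ(\sqrt3) & 2+\sqrt3 & 13\\
\hline
\end{array}
\]
In each case, $\omega$ is prime because its norm is. It is not associated with
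$\overline\omega$, since $\xi\equiv2\equiv\xi^{-1}$ modulo $\omega$ would force
$\omega\mid3$.

For an example in three dimensions, let $G_1$ be the icosahedral group and $G_2$ the
group generated by a rotation of order $7$. In an orthonormal basis, both are
defined over $F=\QQ(\sqrt5,\cos(2\pi/7),\sin(2\pi/7))$. We obtain one primitive
substitution whose hull contains an icosahedral tiling as well as a sevenfold one,
although no finite subgroup of $O(3)$ contains both groups.

\section{Beyond existence: excluding other symmetries}\label{beyond}

FLC places one restriction on the symmetries in a hull. A subgroup of $O(d)$ that
fixes a tiling permutes the tiles at the origin freely. Up to isometry, there are
only finitely many patches consisting of all tiles that contain a given point, and
each of them has a finite symmetry group. So only finitely many conjugacy classes
of groups can occur. We now show that there is no other restriction. To this end,
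the labels of the substitution of Section~\ref{sym} have to be refined.

\subsubsection*{Colouring the faces}

Give each $G_i$-orbit of simplices in each rosette of $Q$ a colour, called a
{\em rosette colour}. Give a colour to each remaining tile of $Q$, and to each
ordinary child of each label, all these colours being different. Two children of
the same parent then have the same colour only if they lie in one orbit of one
rosette.

A refined label is a label $a$ together with a colouring of the proper faces of
$P_a$. A face $f$ of a child is coloured as follows. If $f$ lies in the boundary of
the parent, it takes over the colour of the smallest face of the parent that
contains it. Otherwise, it receives the colour of the child.

All faces of a tile of $Q$ then have the colour of that tile, whatever the parent. So
each inflated prototile still contains a translate of one and the same patch, and
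the rosettes keep their symmetry. After discarding the refined labels that do not
descend from $Q$, the arguments for primitivity, FLC and Section~\ref{sym} apply
without change. From now on, $\sigma$ denotes the refined substitution.

We work inside some $\sigma^m(a)$ and consider interior points of its support. The
{\em age} of such a point $x$ is the least $j$ for which $x$ is interior to a
supertile of level $j$. If the age is $j\geq1$, we call the supertiles of level $j-1$
that contain $x$ the {\em sectors} at $x$. They are children of one supertile of level
$j$, and thus have colours, and $x$ lies on the boundary of each of them. For a tile
$t$ with $x$ on its boundary, let $\chi(t,x)$ be the colour of the face of $t$ that has
$x$ in its relative interior. We claim that
\be\label{chi}
 \chi(t,x)=\mbox{the colour of the sector at $x$ that contains $t$}.
\ee
For the face of the sector itself, this holds because $x$ is interior to its parent.
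When we pass from a supertile to a child that contains $x$, the face of the child
with $x$ in its relative interior lies in the corresponding face of the supertile,
and in no smaller one. The colour is therefore handed down, which proves
(\ref{chi}).

\subsubsection*{Local symmetries}

A {\em local symmetry} at $x$ is an isometry that fixes $x$ and permutes the tiles
that contain $x$. The local symmetries act freely on these tiles and so form a finite
group. At a point of age $0$, this group is trivial.

Let $x$ have age $j\geq1$. Choose an open ball $N$ about $x$ that lies in the parent of
the sectors and meets only tiles that contain $x$. Take it so small that, within $N$,
each tile and supertile through $x$ agrees with its tangent cone at $x$. Three
observations are needed.

\medskip\noindent
(i) {\em If no other sector at $x$ has the colour of the sector $s$, every local
symmetry at $x$ preserves the tangent cone of $s$.} Indeed, by (\ref{chi}), this cone
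is the union of the cones of the tiles $t$ for which $\chi(t,x)$ is the colour of $s$.

\medskip\noindent
(ii) {\em If $y\in N$ is interior to a sector $s$ at $x$ and has positive age, all
sectors at $y$ are ordinary children.} Their parent is contained in $s$. They meet
$N$ and hence contain $x$, which lies on the boundary of $s$. So they touch the
boundary of their parent, as no tile of $Q$ does. In particular, their colours are
distinct, and none is a rosette colour.

\medskip\noindent
(iii) {\em A local symmetry $h$ at $x$ that preserves the tangent cone of a sector $s$
is the identity.} Since $h$ has finite order and the cone is convex, averaging over
an orbit gives a fixed point of $h$ in $N$ that is interior to $s$. Among all such
fixed points, choose $y$ of least age. The tiles at $y$ are among those at $x$, so $h$
is a local symmetry at $y$. If the age of $y$ were positive, (ii) and (i) would show
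that $h$ preserves the tangent cone of a sector at $y$. Averaging again would give a
fixed point in the interior of that sector, arbitrarily close to $y$ and of smaller
age. This contradiction shows that $y$ has age $0$, and so $h=1$.

\medskip
Suppose now that there is a local symmetry $h\neq1$ at $x$. By (i) and (iii), every
sector at $x$ shares its colour with another one. Since the rosettes are disjoint,
all sectors are simplices of a single inflated rosette, of type $i$ say. We let $G_i$
act on this rosette about its centre.

A point $y\in N$ on the boundary of one of the sectors has age $j$, and the colours
$\chi(t,y)$ are rosette colours. Any other point of $N$ either has age $0$ or, by (ii)
and (\ref{chi}), has no rosette colour. So $h$ preserves the union of the boundaries
of the sectors within $N$. It therefore permutes the tangent cones of the sectors,
and by (\ref{chi}) it respects their colours.

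Pick a sector $s$. Then $h$ maps its cone to that of a sector $gs$ with $g\in G_i$.
By (\ref{fix}), $g$ fixes $x$. It is a symmetry of the whole substituted rosette,
which includes all tiles at $x$, and hence a local symmetry at $x$. Applying (iii) to
$g^{-1}h$ gives $h=g$. This proves

\begin{prop}\label{local}
The group of local symmetries at $x$ is trivial, unless all sectors at $x$ belong to
one rosette. If this rosette has type $i$, the group is contained in the copy of
$G_i$ that acts on it.
\end{prop}

In any tiling of the hull, the tiles at the origin form a legal patch. A subgroup of
$O(d)$ that fixes the tiling is thus conjugate to a subgroup of some $G_i$. For the
tiling $\TT_i$ of (\ref{T}), the tiles at the origin are those at the centre of
$\sigma^m(S_i)$, and a translate of this patch lies in $\sigma^{m+1}(a)$. The sectors
at the centre are the simplices of that rosette, so the stabilizer of $\TT_i$ in
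$O(d)$ is exactly $G_i$. If we let the $G_i$ run through representatives of the
desired conjugacy classes, we obtain

\begin{theorem}\label{class}
Let $d\geq2$, and let ${\cal G}$ be a non-empty family of finite subgroups of $O(d)$
that is closed under conjugation and under passing to subgroups. The following are
equivalent.
\begin{itemize}
\item[{\rm(a)}] There is a primitive substitution of marked convex polytopes, with FLC
and dense orientations, such that a subgroup of $O(d)$ fixes some tiling of the hull
if and only if it belongs to ${\cal G}$.
\item[{\rm(b)}] ${\cal G}$ consists of finitely many conjugacy classes.
\end{itemize}
In this case, the substitution can be chosen such that each member of ${\cal G}$ is
the exact stabilizer in $O(d)$ of some tiling of the hull.
\end{theorem}

In the plane, for instance, the orders of the rotations that fix some tiling of the
hull can be any non-empty finite set of positive integers that contains all divisors
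of its elements.

\section{Concluding remarks}

We have seen that dense orientations are compatible with every finite point
symmetry, in every dimension $d\geq2$. The argument had two stages. First, any patch
with algebraic coordinates was made legal for a primitive FLC substitution. Then a
patch was chosen that contains both the desired symmetries and enough rotated tiles.
A colouring of the faces served to rule out all other point symmetries.

The price of this generality is size. The inflation factor must be large enough to
make room for $Q$ in the thinnest polytope of the stock, and the number of prototiles
is far larger than in the examples of \cite{FSP,Pautze}. We have not determined the
least possible value of either, and our tilings need not be face-to-face. It would be
interesting to know how small the inflation factor can be for a given $n$, and whether
Theorem~\ref{class} remains true for unmarked convex tiles.

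\section*{Appendix: proofs}

The four facts are standard. We include the arguments for completeness.

\medskip\noindent
{\bf Fact \ref{lattice}}\quad The embeddings of $F$ map $\OO$ onto a lattice in
$\RR^{r_1}\times\CC^{r_2}$, where we let the first coordinate be the given real
embedding. Part (a) says that a bounded set contains only finitely many points of a
lattice. For (b), approximate the point $(y,0,\ldots,0)$ by a lattice point, and take
for $C_0$ the covering radius in the maximum norm.

\medskip\noindent
{\bf Fact \ref{pisot}}\quad For $F=\QQ$, take $\theta=2$. Otherwise, apply Minkowski's
theorem to the convex body given by $|x|\leq r$ and $|x|^*\leq\frac12$, with $r$ large.
It contains a non-zero $\theta\in\OO$. As the norm of $\theta$ is a non-zero integer,
$|\theta|>1$, and we may change the sign if necessary.

\medskip\noindent
{\bf Fact \ref{alg}}\quad The traces of the elements of a finite group $G\subset O(d)$
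are real algebraic numbers. Ask for orthogonal matrices $M_g$, $g\in G$, with
$M_gM_h=M_{gh}$ and ${\rm tr}\,M_g={\rm tr}\,g$. This is a system of polynomial
equations over the real closed field of real algebraic numbers. It has a solution in
$\RR$, and hence one in that field, by Tarski's transfer principle. The resulting
representation has the same character as the given one, so the two are equivalent
over $\RR$. The orthogonal factor in the polar decomposition of an intertwining matrix
conjugates one into the other.

\medskip\noindent
{\bf Fact \ref{dense}}\quad Gram--Schmidt, without normalization, gives an orthogonal
basis $f_1,\ldots,f_d$ of $V$. For $j<d$, identify the plane of $f_j$ and $f_{j+1}$ with
$\CC$ by a similarity that maps these vectors to $1$ and $i\sqrt\delta$, where
$0<\delta\in F$. The points of $V$ in this plane become the number field
$F(i\sqrt\delta)$. It contains infinitely many numbers $\omega/\overline\omega$ but
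only finitely many roots of unity. Multiplication by one of the former is therefore a
rotation of infinite order. Extend it by the identity on the other basis vectors, and
call it $U_j$. Let $U_d$ be the reflection that reverses $f_1$. All these maps are
$F$-rational. The closure of the group that they generate contains all rotations in
the planes of consecutive basis vectors, hence $SO(d)$, and it also contains a
reflection.

\end{document}
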